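\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{expansivity}{Expansivity condition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\xo}{x_\ast}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Ball}{\mathcal B}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\relu}{relu}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Rate-Optimal Denoising\\ with Deep Generative Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An image in the range of a generative network can be denoised by fitting its latent code to the noisy observation.
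Heckel, Huang, Hand, and Voroninski proved that, for an expansive ReLU network with Gaussian weights, gradient descent with a negation step solves this non-convex problem from every nonzero initial point.
Only a fraction of order $k/n$ of the noise energy remains, where $k$ and $n$ are the dimensions of the code and the image.
In this paper we give a short, self-contained proof of their theorem.
The idealized loss is a quadratic minus a convex function, and it satisfies a Polyak--{\L}ojasiewicz inequality at every point that the negation step can return.
One scalar recursion therefore replaces the analysis of the critical points.
The proof also lowers the required accuracy of the weights from $d^{-90}$ to $d^{-16}$, where $d$ is the depth, permits a constant step size, and gives an iteration count logarithmic in the initial loss.
\end{abstract}

\section{Introduction}

We study the estimation of an image $y_\ast\in\R^n$ from an observation
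\[
y=y_\ast+\eta,\qquad \eta\sim\mathcal N(0,\tfrac{\sigma^2}{n}I),
\]
when $y_\ast=G(\xo)$ for a known $d$-layer ReLU network $G\colon\R^k\to\R^n$.
If $G$ were linear, least squares would achieve a squared error of about $\sigma^2k/n$.
For a network, the least-squares loss is neither convex nor smooth, and the question is whether an efficient method attains the same rate.

Heckel, Huang, Hand, and Voroninski~\cite{HHHV} answered this question for expansive networks with Gaussian weights.
Their proof starts from the concentration estimates of Hand and Voroninski~\cite{HV}, which compare the gradient with a deterministic vector field.
A case analysis confines the approximate zeros of that field to two balls, around $\xo$ and around a negative multiple $-\rho_d\xo$.
Estimates of $\rho_d$ allow the loss on the two balls to be compared.
Descent elsewhere is deduced from a nonsmooth mean value theorem, a Lipschitz bound for the field, and a proof that the iterates leave a neighborhood of the origin, where that bound fails.
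A further chain of lemmas gives contraction near $\xo$.

\paragraph{Contributions:}
We prove the main theorem of~\cite{HHHV} without locating any critical point.
The number $\rho_d$, the Lipschitz bound, the mean value theorem, and the escape phase are not needed.
Instead, convexity of one scalar function shows that the idealized loss $F$ satisfies
\[
F(x_{i+1})\le(1-\gamma)F(x_i)+\text{small error}
\]
from the first iteration on, with $1/\gamma$ polynomial in $d$.
Contraction near $\xo$ follows by integrating the Jacobian of $G$ along a segment.

We also prove the concentration estimates, so no lemma of~\cite{HHHV} or~\cite{HV} is assumed.
We quote only four textbook facts: the gradient formula for the Clarke subdifferential, Sauer's bound for half-spaces, symmetrization, and the net bound for a matrix norm.

\paragraph{Related work:}
The convergence proofs for this algorithm that we know of all follow the route described above.
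Huang et al.~\cite{Huang} carry it out for compressed sensing.
Daskalakis, Rohatgi, and Zampetakis~\cite{DRZ} and Cocola~\cite{Cocola} relax the assumptions on the widths and reuse that convergence analysis.
Other algorithms have been analyzed differently: Joshi et al.~\cite{JLPY} treat a partially linearized iteration, with bounds exponential in $d$, and Daras et al.~\cite{Daras} treat Langevin dynamics at constant depth.

Many of our ingredients are known.
The condition on the weights, the idealized gradient, and the layer-by-layer comparison come from~\cite{HV}.
The division into a global and a local phase, the local inequality~\eqref{eq:local}, and the union bound for the noise come from~\cite{HHHV,Huang}.
The scalar function is an iterate of the arc-cosine kernel~\cite{CS}, and~\cite{Daras} also works with a compact form of the idealized loss.
Linearizing the concave part of an objective~\cite{YR} and gradient domination~\cite{Polyak} are classical, and a related error bound condition is applied to generator inversion in~\cite{TGV}.
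What we add is the observation that these two tools apply globally here, together with short proofs of the local inequality and of the condition on the weights.

\section{Denoising via a generative model}\label{sec:model}

Let $k=n_0<n_1<\dots<n_d=n$ and $W_j\in\R^{n_j\times n_{j-1}}$.
The network is $G=G_d$, where
\[
G_0(x)=x,\qquad G_j(x)=\relu(W_jG_{j-1}(x)).
\]
Given $y=G(\xo)+\eta$ with $\xo\ne0$, we seek a minimizer of
\[
f(x)=\tfrac12\norm{G(x)-y}^2 .
\]
Norms are Euclidean or spectral, and $\hat a=a/\norm a$.
Write $W_{+,a}=\diag(Wa>0)W$ and
\[
\Lambda_{0,x}=I,\qquad \Lambda_{j,x}=(W_j)_{+,G_{j-1}(x)}\Lambda_{j-1,x},\qquad \Lambda_x=\Lambda_{d,x},
\]
so that $G_j(x)=\Lambda_{j,x}x$.
A \emph{step direction} at $x$ is either an element of the Clarke subdifferential $\partial f(x)$ or the vector
\[
\tilde v_x=\Lambda_x^T(G(x)-y).
\]
Algorithm~\ref{alg} is the method of~\cite{HHHV}, except that we also allow $\tilde v_x$ where $f$ is not differentiable.

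\begin{algorithm}[h]
\caption{Gradient method with negation}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Network $G$, observation $y$, step size $\alpha>0$, initial point $x_0\neq0$
\FOR{$i=0,1,\dots$}
\STATE $\tilde x_i\gets -x_i$ if $f(-x_i)<f(x_i)$, and $\tilde x_i\gets x_i$ otherwise
\STATE $x_{i+1}\gets\tilde x_i-\alpha v$, where $v$ is any step direction at $\tilde x_i$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Main results}

The entries of each $W_j$ are i.i.d.\ $\mathcal N(0,2/n_j)$.
Different layers may be dependent, while the noise is independent of the weights.
The widths are subject to the following assumption.

\begin{expansivity}
The network is expansive with constant $\eps$ if
$n_j\ge c\,\eps^{-2}\log(1/\eps)\,n_{j-1}\log n_{j-1}$ for $j=1,\dots,d$, where $c$ is a sufficiently large numerical constant.
\end{expansivity}

\begin{theorem}[Heckel, Huang, Hand, and Voroninski]\label{thm:main}
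There are positive numerical constants $K,K_1,K_2,\dots$ with the following property.
Let the network be expansive with constant $\eps\le K/d^{90}$, let $\alpha=K_4/d^2$, and let
\[
\omega:=\sqrt{18\sigma^2\frac kn\log(n_1^dn_2^{d-1}\cdots n_d)}\le\frac{K_1\norm{\xo}}{d^{16}} .
\]
With probability at least
\begin{equation}\label{eq:prob}
1-2e^{-2k\log n}-\sum_{j=2}^d8n_je^{-K_7n_{j-2}}-8n_1e^{-K_7\eps^2\log(1/\eps)k},
\end{equation}
for every $x_0\ne0$ there is an integer
\begin{equation}\label{eq:N}
0\le N\le\frac{K_2}{d^4\eps}\,\frac{f(x_0)}{\norm{\xo}^2}
\end{equation}
such that, for all $i\ge N$, the iterates of Algorithm~\ref{alg} satisfy
\begin{align}
\norm{x_i-\xo}&\le K_5d^9\sqrt\eps\,\norm{\xo}+K_6d^6\omega,\label{eq:main1}\\
\norm{x_i-\xo}&\le(1-7\alpha/8)^{i-N}\norm{x_N-\xo}+K_8\omega,\label{eq:main2}\\
\norm{G(x_i)-G(\xo)}&\le1.2\,(1-7\alpha/8)^{i-N}\norm{x_N-\xo}+1.2K_8\omega.\label{eq:main3}
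\end{align}
\end{theorem}

Thus the squared error decays geometrically to the level $\sigma^2k/n$, up to a factor logarithmic in $n$ and polynomial in $d$.
We have stated the general version from the appendix of~\cite{HHHV}, in the normalization of that paper's main text.
The version in the main text is the case $\eps=K/d^{90}$, in which~\eqref{eq:N} has the factor $d^{86}$ and the first term of~\eqref{eq:main1} has the factor $d^{-36}$.

We have corrected one misprint: in~\cite{HHHV}, the bound~\eqref{eq:N} is printed with $\norm{\xo}$ in place of $\norm{\xo}^2$.
The proof there yields the square, and~\eqref{eq:N} implies the printed bound when $\norm{\xo}\ge1$.
The printed bound cannot hold for all $\xo$.
Indeed, for $\sigma=0$, $x_0=(K_5+2)\xo$, and $\xo\to0$, it would force $N=0$ and contradict~\eqref{eq:main1}.

Our argument gives more than Theorem~\ref{thm:main}; see Theorem~\ref{thm:det} and Lemmas~\ref{lem:wdc} and~\ref{lem:noise}.
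Up to constants, $\eps\le d^{-16}$ and $\omega\le d^{-13}\norm{\xo}$ suffice for convergence to the noise level.
For the step size $\alpha=1/2$, these requirements become $\eps\le d^{-14}$ and $\omega\le d^{-11}\norm{\xo}$.
The number of steps is logarithmic in $f(x_0)$, and the factor $d^6$ in~\eqref{eq:main1} can be dropped.

\subsection{The Weight Distribution Condition (WDC)}

The weights enter the proof through one deterministic property, introduced in~\cite{HV}.
A matrix $W$ satisfies the \emph{WDC with constant $\eps$} if, for all nonzero $a,b$,
\[
\norm{W_{+,a}^TW_{+,b}-Q_{a,b}}\le\eps,\qquad
Q_{a,b}=\Bigl(1-\frac\theta\pi\Bigr)I+\frac{\sin\theta}\pi M_{a,b},\qquad \theta=\angle(a,b).
\]
Here $M_{a,b}$ acts on the span of $a,b$ as the reflection exchanging $\hat a$ and $\hat b$, and it vanishes on the orthogonal complement.
The second term is absent if $\sin\theta=0$.
In the normalization of~\cite{HV,HHHV}, this is the WDC for $W/\sqrt2$ with constant $\eps/2$.
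We will use that
\begin{equation}\label{eq:Q}
\norm{Q_{a,b}-I}\le\theta,\qquad
Q_{a,b}\,b=\Bigl(1-\frac\theta\pi\Bigr)b+\frac{\sin\theta}\pi\norm b\,\hat a .
\end{equation}

\subsection{Sketch of proof of Theorem~\ref{thm:main}}

Let $\norm{\xo}=1$, $r=\norm x$, and $t=\cos\angle(x,\xo)$.
Under the WDC, the loss is close, up to an additive constant, to
\[
F(x)=\tfrac12r^2-r\kappa(t)+\tfrac12,
\]
where $\kappa$ is increasing and convex.
The term $r\kappa(t)$ is a convex function of $x$.
Hence a gradient step decreases $F$ as it would decrease a function with $1$-Lipschitz gradient, even next to the origin.
The size of the decrease can be read from the identities
\[
2F=(r-\kappa)^2+(1-\kappa^2),\qquad \norm{\nabla F}^2=(r-\kappa)^2+(\kappa')^2(1-t^2).
\]
They give $\norm{\nabla F}^2\gtrsim d^{-6}F$ unless $t<-1/2$ and $r<2$.
The algorithm never takes a gradient step from such a point, because the monotonicity of $\kappa$ makes $-x$ better than $x$.
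So $F$ decays geometrically until the iterates are within $1/(100d)$ of $\xo$.
In that ball $\Lambda_x^T\Lambda_z\approx I$ for all $x,z$, so the step direction is close to $x-\xo$ and the iteration contracts.

\appendix

\section{Proof of Theorem~\ref{thm:main}}

We deduce Theorem~\ref{thm:main} from a deterministic statement.
Write $\log_+s=\log\max(1,s)$.

\begin{theorem}\label{thm:det}
There are numerical constants $c_0>0$ and $C_1\ge1$ with the following property.
Suppose that every $W_j$ satisfies the WDC with constant $\eps$, that $\norm{\Lambda_x^T\eta}\le\nu$ for all $x$, that $0<\alpha\le1/2$, and that
\begin{equation}\label{eq:delta}
\delta:=d^3\eps+\frac{\nu}{\norm{\xo}}\le\frac{c_0\alpha}{d^{11}} .
\end{equation}
Run Algorithm~\ref{alg} from any $x_0\neq0$, and set
\[
S=C_1d^5\frac{f(x_0)}{\norm{\xo}^2},\qquad N_0=\Bigl\lceil\frac{C_1d^6}{\alpha}\log_+S\Bigr\rceil .
\]
\begin{enumerate}
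\item[A.] For all $i\ge N_0$, we have $\norm{x_i-\xo}<\norm{\xo}/(100d)$.
\item[B.] We have $\norm{x_{N_0}-\xo}\le2\sqrt S\,\norm{\xo}+\frac87\nu$, and for all $i\ge N\ge N_0$,
\begin{align*}
\norm{x_i-\xo}&\le(1-7\alpha/8)^{i-N}\norm{x_N-\xo}+\tfrac87\nu,\\
\norm{G(x_i)-G(\xo)}&\le1.2\,\norm{x_i-\xo}.
\end{align*}
\end{enumerate}
\end{theorem}

The next two lemmas supply the hypotheses on the weights and the noise.
They are proved in Section~\ref{sec:random}.
Up to constants, the first is the concentration theorem of~\cite{DRZ}, which was obtained there with random nets of non-spherical sets.

\begin{lemma}\label{lem:wdc}
Let $0<\eps\le1/2$ and $p\ge C_2\,\eps^{-2}\log(1/\eps)\,q$, where $C_2$ is a large numerical constant.
A $p\times q$ matrix with i.i.d.\ $\mathcal N(0,2/p)$ entries satisfies the WDC with constant $\eps$ with probability at least $1-e^{-q}$.
\end{lemma}

\begin{lemma}\label{lem:noise}
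Fix weights that satisfy the WDC with constant $\eps\le1/(10d)$.
With probability at least $1-e^{-2k\log n}$ over $\eta$, we have $\norm{\Lambda_x^T\eta}\le2\omega$ for all $x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K_7=1$ and any $K_4\in(0,1/2]$.
For $k=1$ the quantity~\eqref{eq:prob} is negative, so let $k\ge2$.
Then $\log n_{j-1}\ge\log2$, and Lemma~\ref{lem:wdc} applies to every layer.
With $\nu=2\omega$, condition~\eqref{eq:delta} holds if $K$ and $K_1$ are small enough.
By the two lemmas, Theorem~\ref{thm:det} applies with probability at least $1-e^{-2k\log n}-\sum_{j=1}^de^{-n_{j-1}}$, which is at least~\eqref{eq:prob}.

Let $\tau=d^9\sqrt\eps\le1$ and $N=N_0+\lceil\alpha^{-1}\log_+(S/\tau^2)\rceil$.
Part~B gives~\eqref{eq:main2} and~\eqref{eq:main3} with $K_8=16/7$.
For $i\ge N$ we have $(1-7\alpha/8)^{i-N_0}\sqrt S\le\tau$.
So part~B, started at $N_0$, gives
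\[
\norm{x_i-\xo}\le2\tau\norm{\xo}+\tfrac{16}7\nu\le2d^9\sqrt\eps\,\norm{\xo}+5\omega,
\]
which implies~\eqref{eq:main1}.
Finally, $\lceil A\log_+s\rceil\le As$ for $A\ge1$ and $s\ge0$.
Hence
\[
N\le\frac{(C_1+1)d^6S}{\alpha\tau^2}=\frac{C_1(C_1+1)}{K_4\,d^5\eps}\,\frac{f(x_0)}{\norm{\xo}^2},
\]
which implies~\eqref{eq:N}.
\end{proof}

\subsection{Preliminaries}

We now work under the hypotheses of Theorem~\ref{thm:det}.
Multiplying $\xo$, $x_0$, and $\eta$ by a positive number multiplies the iterates by that number, so we assume $\norm{\xo}=1$.
The symbol $O(s)$ denotes a quantity of norm at most a numerical constant times $s$.
These constants do not depend on $c_0$ or $C_1$, which we take sufficiently small and sufficiently large, respectively.

One ideal layer changes the cosine of the angle between two inputs by the map $\varphi\colon[-1,1]\to[0,1]$ given by
\[
\varphi(\cos\theta)=\Bigl(1-\frac\theta\pi\Bigr)\cos\theta+\frac{\sin\theta}\pi,
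\qquad\text{with}\qquad \varphi'(\cos\theta)=1-\frac\theta\pi,\qquad 0\le\theta\le\pi .
\]
Thus $\varphi$ is increasing, convex, and $1$-Lipschitz, with $\varphi(-1)=0$ and $\varphi(1)=1$.
Let $\varphi_j$ be its $j$-fold composition, and let $\kappa=\varphi_d$.
Then $\kappa$ is convex and continuously differentiable, and
\begin{equation}\label{eq:kappa}
0\le\kappa'\le1,\qquad \max(t,0)\le\varphi(t)\le\kappa(t)\le\kappa(1)=1 .
\end{equation}
For $x\ne0$, always writing $r=\norm x$ and $t=\ip{\hat x}{\xo}$, define
\[
F(x)=\tfrac12r^2-r\kappa(t)+\tfrac12,\qquad
\bar u_x=\kappa(t)\hat x+\kappa'(t)(\xo-t\hat x),\qquad h_x=x-\bar u_x .
\]
The vector $h_x$ is the gradient of $F$, and it is continuous in $x\neq0$.
Finally, let
\[
m=\kappa'(-\tfrac12),\qquad
\Reg=\{x\ne0: t\ge-\tfrac12\text{ or }r\ge2\},\qquad
\Ball=\Bigl\{x:\norm{x-\xo}<\frac1{100d}\Bigr\}.
\]

The first of our two main lemmas concerns only the idealized loss.

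\begin{lemma}\label{lem:ideal}
We have $c_1d^{-3}\le m\le1$ for a numerical constant $c_1>0$.
For all nonzero $x,z$,
\begin{gather}
F(z)\le F(x)+\ip{h_x}{z-x}+\tfrac12\norm{z-x}^2,\label{eq:major}\\
\norm{h_x}^2\ge\tfrac12m^2F(x)\quad\text{if }x\in\Reg,\label{eq:PL}\\
m\norm{x-\xo}^2\le4F(x),\qquad 1+r^2\le4(1+F(x)).\label{eq:growth}
\end{gather}
\end{lemma}

The second compares the network with its idealization.

\begin{lemma}\label{lem:approx}
For every $x\ne0$ and every step direction $v$ at $x$,
\begin{gather}
f(x)-f(0)=F(x)-\tfrac12+O\bigl(\delta(r+r^2)\bigr),\label{eq:value}\\
v=h_x+O\bigl(\sqrt\delta\,(1+r)\bigr),\label{eq:grad}\\
\norm{v-(x-\xo)}\le\tfrac18\norm{x-\xo}+\nu\quad\text{if }x\in\Ball,\label{eq:local}\\
\norm{\Lambda_x}\le1.2,\qquad\norm{G(x)-G(\xo)}\le1.2\,\norm{x-\xo}.\label{eq:lip}
\end{gather}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:det}A}

We first show that the negation step returns a point of $\Reg$.
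If $x\neq0$ lies outside $\Reg$, then $r<2$ and $\kappa(-t)-\kappa(t)\ge\kappa(\frac12)-\kappa(-\frac12)\ge m$.
By~\eqref{eq:value},
\begin{equation}\label{eq:flip}
f(x)-f(-x)\ge r\,(m-O(\delta))>0 .
\end{equation}

Now suppose that $x_i\neq0$, and write $x=\tilde x_i$ and $x_{i+1}=x-\alpha v$.
Since $f(x)\le f(-x)$, we have $x\in\Reg$.
On $\Reg$ we have $r+\kappa(t)\ge(1+r)/10$, by~\eqref{eq:kappa} and $\varphi(-\frac12)=\frac{\sqrt3}{2\pi}-\frac16>\frac1{10}$.
So~\eqref{eq:grad} and $\alpha\le1/2$ give
\[
\ip{x_{i+1}}{\hat x}=(1-\alpha)r+\alpha\kappa(t)+O\bigl(\alpha\sqrt\delta(1+r)\bigr)
\ge\alpha(1+r)\bigl(\tfrac1{10}-O(\sqrt\delta)\bigr)>0 .
\]
By induction, no iterate is zero.

Next, by~\eqref{eq:major} and $\alpha^2\le\alpha$, and then by~\eqref{eq:PL} and~\eqref{eq:grad},
\begin{align*}
F(x_{i+1})&\le F(x)-\alpha\ip{h_x}{v}+\tfrac\alpha2\norm v^2
=F(x)-\tfrac\alpha2\norm{h_x}^2+\tfrac\alpha2\norm{v-h_x}^2\\
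&\le(1-\alpha m^2/4)F(x)+O\bigl(\delta(1+r^2)\bigr).
\end{align*}
Since $f(x)\le f(x_i)$ and $\norm{x_i}=r$, equation~\eqref{eq:value} gives $F(x)\le F(x_i)+O(\delta(1+r^2))$.
Moreover, $1+r^2\le4(1+F(x_i))$ by~\eqref{eq:growth}, and $\delta=O(c_0\alpha m^2)$ by~\eqref{eq:delta}.
For small $c_0$ we obtain
\begin{equation}\label{eq:recursion}
F(x_{i+1})\le(1-\alpha m^2/8)F(x_i)+O(\delta)\qquad\text{for all }i\ge0 .
\end{equation}

To bound the initial value, apply~\eqref{eq:value} at $x_0$ and at $\xo$, where $F(\xo)=0$.
With~\eqref{eq:growth}, this gives $F(x_0)\le f(x_0)-f(\xo)+O(\delta)(1+F(x_0))$.
As $f(\xo)\ge0$, it follows that $F(x_0)\le2f(x_0)+O(\delta)$.
Iterating~\eqref{eq:recursion} and using~\eqref{eq:growth}, we find
\[
\norm{x_i-\xo}^2\le\frac8m\,e^{-\alpha m^2i/8}f(x_0)+O\Bigl(\frac{\delta}{\alpha m^3}\Bigr).
\]
If $C_1\ge8/c_1^2$ and $i\ge N_0$, the exponential is at most $1/\max(1,S)$.
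The first term is then at most $8/(c_1C_1d^2)$.
The second term is $O(c_0/d^2)$ by~\eqref{eq:delta}.
Their sum is less than $(100d)^{-2}$ for large $C_1$ and small $c_0$. \qed

\subsection{Proof of Theorem~\ref{thm:det}B}

Let $i\ge N_0$.
By part~A we have $x_i\in\Ball$, so $-x_i\notin\Reg$, and~\eqref{eq:flip} shows that $\tilde x_i=x_i$.
By~\eqref{eq:local},
\[
\norm{x_{i+1}-\xo}\le(1-\alpha)\norm{x_i-\xo}+\alpha\norm{v-(x_i-\xo)}
\le(1-7\alpha/8)\norm{x_i-\xo}+\alpha\nu .
\]
Summing the geometric series gives the bound on $\norm{x_i-\xo}$, and~\eqref{eq:lip} gives the bound on the images.

It remains to bound $\norm{x_{N_0}-\xo}$.
If $S>1$, part~A suffices.
If $S\le1$, then $N_0=0$ and $x_0\in\Ball$, so~\eqref{eq:local} and~\eqref{eq:lip} give
\[
\tfrac78\norm{x_0-\xo}\le\norm{\tilde v_{x_0}}+\nu\le1.2\sqrt{2f(x_0)}+\nu\le\tfrac74\sqrt S+\nu ,
\]
as required. \qed

\subsection{Proof of Lemma~\ref{lem:ideal}}

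\paragraph{Proof of~\eqref{eq:major}:}
Write $\bar u_x=\kappa'(t)\xo+\zeta\hat x$, where $\zeta=\kappa(t)-t\kappa'(t)\ge0$ by~\eqref{eq:kappa}.
The convex function $\kappa$ lies above its tangent $s\mapsto\kappa'(t)s+\zeta$.
Therefore
\[
\norm z\,\kappa(\ip{\hat z}{\xo})\ge\kappa'(t)\ip z{\xo}+\zeta\norm z\ge\ip{\bar u_x}z,
\]
with equality throughout at $z=x$.
So $F(z)\le\frac12\norm z^2-\ip{\bar u_x}z+\frac12$, with equality at $z=x$.
Expanding this quadratic around $x$ gives~\eqref{eq:major}.

\paragraph{Proof of~\eqref{eq:PL}:}
The vector $\xo-t\hat x$ is orthogonal to $\hat x$ and has squared norm $1-t^2$.
With $\kappa$ and $\kappa'$ evaluated at $t$, we thus have
\[
2F(x)=(r-\kappa)^2+(1-\kappa^2),\qquad\norm{h_x}^2=(r-\kappa)^2+(\kappa')^2(1-t^2).
\]
If $t\ge-\frac12$, then $\kappa'\ge m$ and $1-\kappa^2\le2(1-\kappa)\le2(1-t)\le4(1-t^2)$.
Hence $\norm{h_x}^2\ge\frac14m^2\cdot2F(x)$.
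If $r\ge2$, then $(r-\kappa)^2\ge1\ge1-\kappa^2$, so $\norm{h_x}^2\ge F(x)$.

\paragraph{Proof of~\eqref{eq:growth}:}
We have
\[
2F(x)=(r-1)^2+2r(1-\kappa(t)),\qquad\norm{x-\xo}^2=(r-1)^2+2r(1-t).
\]
Since $\kappa'\ge m$ on at least half of $[t,1]$, we have $1-\kappa(t)\ge m(1-t)/2$.
This gives the first inequality.
The second follows from $r^2\le2+2(r-1)^2\le2+4F(x)$.

\paragraph{The bound on $m$:}
This estimate is known; see~\cite{HHHV} for an explicit version and~\cite{HDR} for the asymptotics of the angles.
Let $\vartheta_j=\arccos\varphi_j(-\frac12)\in(0,2\pi/3]$, so that $m=\prod_{j=0}^{d-1}(1-\vartheta_j/\pi)$ by the chain rule.
The sequence $(\vartheta_j)$ involves no parameters.
It decreases to $0$, because $\varphi(s)>s$ for $s<1$.
By the definition of $\varphi$,
\[
\cos\vartheta_{j+1}-\cos\vartheta_j=\frac{\sin\vartheta_j-\vartheta_j\cos\vartheta_j}\pi=\frac{\vartheta_j^3}{3\pi}+O(\vartheta_j^5).
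\]
The left side equals $\frac12(\vartheta_j^2-\vartheta_{j+1}^2)+O(\vartheta_j^4)$.
Hence
\[
\vartheta_{j+1}^2=\vartheta_j^2\Bigl(1-\frac{2\vartheta_j}{3\pi}+O(\vartheta_j^2)\Bigr),
\qquad\text{and so}\qquad
\frac1{\vartheta_{j+1}}=\frac1{\vartheta_j}+\frac1{3\pi}+O(\vartheta_j).
\]
The increments of $1/\vartheta_j$ tend to $1/(3\pi)$, so $\vartheta_j=O(1/j)$.
Summing them then gives $1/\vartheta_j=j/(3\pi)+O(\log j)$ for $j\ge2$.
Thus $\log(1-\vartheta_j/\pi)=-3/j+O(j^{-2}\log j)$, and $\log m=-3\log d+O(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:approx}}

\paragraph{Reduction to $v=\tilde v_x$:}
The inputs that activate a given set of neurons form a convex set, since they are the solutions of a system of linear inequalities.
These finitely many sets partition $\R^k$, and $\Lambda_x$ is constant on each of them.
As $G$ is continuous, it follows that
\begin{equation}\label{eq:segment}
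G(x)-G(\xo)=\int_0^1\Lambda_{z(s)}(x-\xo)\,ds,\qquad z(s)=\xo+s(x-\xo).
\end{equation}
It also follows that $\nabla f(z)=\tilde v_z$ off the boundaries of these sets, which form a null set.
For a locally Lipschitz function and any null set, $\partial f(x)$ is the convex hull of the limits of gradients $\nabla f(z)$ along sequences $z\to x$ that avoid the null set~\cite[Theorem~2.5.1]{Clarke}.
Each of~\eqref{eq:grad} and~\eqref{eq:local} says, for $x$ in an open set, that $v$ lies in a closed ball whose center and radius are continuous in $x$.
Such a statement passes to limits and convex hulls, so it suffices to treat $v=\tilde v_x$.

\paragraph{Norms and angles:}
Fix nonzero $x,z$, and let $a=G_j(x)$ and $b=G_j(z)$.
If $a,b\ne0$, the WDC gives
\begin{equation}\label{eq:layer}
\Lambda_{j+1,x}^T\Lambda_{j+1,z}=\Lambda_{j,x}^T(Q_{a,b}+E)\Lambda_{j,z},\qquad\norm E\le\eps .
\end{equation}
Taking $z=x$ and using $Q_{a,a}=I$, we see by induction that $G_j(x)\ne0$ and
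\begin{equation}\label{eq:isometry}
(1-\eps)^jI\preceq\Lambda_{j,x}^T\Lambda_{j,x}\preceq(1+\eps)^jI .
\end{equation}
For $d\eps\le1/10$, this yields
\[
\norm{\Lambda_{j,x}}\le1.2,\qquad\Lambda_{j,x}^T\Lambda_{j,x}=I+O(d\eps),\qquad\norm{G_j(x)}=(1+O(d\eps))\norm x .
\]
Together with~\eqref{eq:segment}, the first of these bounds proves~\eqref{eq:lip}.

Let $\theta_j=\angle(G_j(x),G_j(z))$ and $\bar\theta_j=\arccos\varphi_j(\cos\theta_0)\le\theta_0$.
By~\eqref{eq:layer} and~\eqref{eq:Q},
\[
\Bigl|\frac{\ip{G_{j+1}(x)}{G_{j+1}(z)}}{\norm a\norm b}-\varphi(\cos\theta_j)\Bigr|\le\eps,
\qquad
\Bigl|\frac{\norm{G_{j+1}(x)}\norm{G_{j+1}(z)}}{\norm a\norm b}-1\Bigr|\le\eps .
\]
Hence $|\cos\theta_{j+1}-\varphi(\cos\theta_j)|\le2\eps$.
Since $\varphi$ is $1$-Lipschitz and $\arccos$ is H\"older continuous with exponent $1/2$, we obtain for all $j\le d$ that
\begin{equation}\label{eq:angles}
|\cos\theta_j-\cos\bar\theta_j|\le2d\eps,\qquad|\theta_j-\bar\theta_j|=O(\sqrt{d\eps}).
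\end{equation}

\paragraph{Proof of~\eqref{eq:local}:}
Let $x,z\in\Ball$, so that $\theta_0\le2\arcsin\frac1{100d}\le\frac1{25d}$.
We telescope~\eqref{eq:layer} and use $\norm{Q_{a,b}-I}\le\theta_j\le\theta_0+O(\sqrt{d\eps})$ to get
\[
\norm{\Lambda_x^T\Lambda_z-I}\le\sum_{j=0}^{d-1}1.2^2(\theta_j+\eps)\le2d\theta_0+O(\sqrt{d^3\eps})\le\frac18 .
\]
Now~\eqref{eq:local} follows because, by~\eqref{eq:segment},
\[
\tilde v_x-(x-\xo)=\int_0^1(\Lambda_x^T\Lambda_{z(s)}-I)(x-\xo)\,ds-\Lambda_x^T\eta .
\]

\paragraph{Proof of~\eqref{eq:value}:}
From here on $x\neq0$ is arbitrary and $z=\xo$, so that $\cos\bar\theta_j=\varphi_j(t)$.
We have
\[
f(x)-f(0)=\tfrac12\norm{G(x)}^2-\norm{G(x)}\norm{G(\xo)}\cos\theta_d-\ip x{\Lambda_x^T\eta}.
\]
By~\eqref{eq:isometry} and~\eqref{eq:angles}, this equals $\frac12r^2-r\kappa(t)+O(d\eps r^2+d\eps r+\nu r)$.

\paragraph{Proof of~\eqref{eq:grad}:}
Let $u_j=\Lambda_{j,x}^TG_j(\xo)$ and $\bar u_j=\varphi_j(t)\hat x+\varphi_j'(t)(\xo-t\hat x)$.
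Then $u_0=\bar u_0=\xo$, $\bar u_d=\bar u_x$, and $\norm{\bar u_j}\le2$.
The two sequences satisfy
\begin{align*}
u_{j+1}&=\Bigl(1-\frac{\theta_j}\pi\Bigr)u_j+\frac{\sin\theta_j}\pi\,\hat x+O(d\eps),\\
\bar u_{j+1}&=\Bigl(1-\frac{\bar\theta_j}\pi\Bigr)\bar u_j+\frac{\sin\bar\theta_j}\pi\,\hat x .
\end{align*}
For the first line, apply~\eqref{eq:layer} to $\xo$ and use~\eqref{eq:Q} together with
$\norm b\,\Lambda_{j,x}^T\hat a=\frac{\norm b}{\norm a}\Lambda_{j,x}^T\Lambda_{j,x}x=\hat x+O(d\eps)$.
The second line is the definition of $\varphi$ in the direction $\hat x$, and the chain rule in the direction $\xo-t\hat x$.
Subtracting and using~\eqref{eq:angles} gives $\norm{u_{j+1}-\bar u_{j+1}}\le\norm{u_j-\bar u_j}+O(\sqrt{d\eps})$.
So $u_d=\bar u_x+O(\sqrt{d^3\eps})$, and
\[
\tilde v_x=\Lambda_x^T\Lambda_xx-u_d-\Lambda_x^T\eta=h_x+O\bigl(d\eps r+\sqrt{d^3\eps}+\nu\bigr).
\]
Since $\delta\le1$, this proves~\eqref{eq:grad}. \qed

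\subsection{Proofs of Lemmas~\ref{lem:wdc} and~\ref{lem:noise}}\label{sec:random}

We use three standard facts.
\begin{enumerate}
\item[(a)] If $A\in\R^{p\times q}$ and $p\ge q$, then $\diag(Ax>0)$ takes at most $(ep/q)^q$ values as $x$ ranges over $\R^q$.
This is Sauer's lemma for homogeneous half-spaces~\cite[Lemma~6.10 and Theorem~9.2]{SB}.
\item[(b)] Let $g_1,\dots,g_p$ be i.i.d., let $\xi_1,\dots,\xi_p$ be independent uniform signs that are independent of the $g_l$, and let $\psi$ range over a class of integrable functions.
Then, for $\lambda>0$,
\[
\E\exp\Bigl(\lambda\sup_\psi\Bigl|\sum_l\bigl(\psi(g_l)-\E\psi(g_l)\bigr)\Bigr|\Bigr)
\le\E\exp\Bigl(2\lambda\sup_\psi\Bigl|\sum_l\xi_l\psi(g_l)\Bigr|\Bigr)
\]
whenever the suprema are measurable~\cite[Lemma~2.3.1]{VW}.
Ours are Lebesgue measurable, since their superlevel sets are projections of Borel sets.
\item[(c)] There is a set $\mathcal U$ of at most $9^q$ unit vectors in $\R^q$ such that $\norm H\le2\max_{w\in\mathcal U}|w^THw|$ for every symmetric $H$~\cite[Lemmas~5.2 and~5.4]{Ver}.
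\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:wdc}]
Write the rows of $W$ as $\sqrt{2/p}\,g_l^T$, with $g_l\sim\mathcal N(0,I_q)$.
We first recall why $\E\,W_{+,a}^TW_{+,b}=Q_{a,b}$.
This is clear if $a,b$ are parallel.
Otherwise, take polar coordinates in their span, measuring the angle $\phi$ from their bisector.
Both inner products $\ip{g_l}a$ and $\ip{g_l}b$ are positive on the wedge $|\phi|<(\pi-\theta)/2$.
In the corresponding basis the expectation is diagonal, by symmetry.
Its first two entries are the integrals of $\frac2\pi\cos^2\phi$ and $\frac2\pi\sin^2\phi$ over this range, namely $(\pi-\theta\pm\sin\theta)/\pi$.
Its other entries are $(\pi-\theta)/\pi$.
This matrix is $Q_{a,b}$.

Fix a unit vector $w$, and let
\[
\psi_{a,b}(g)=1_{\ip ga>0}\,1_{\ip gb>0}\,\ip gw^2,\qquad
Z_w=\sup_{a,b\neq0}\Bigl|\sum_{l=1}^p\bigl(\psi_{a,b}(g_l)-\E\psi_{a,b}(g_l)\bigr)\Bigr| .
\]
By~(c), the WDC holds if $Z_w\le\eps p/4$ for all $w\in\mathcal U$.

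Apply~(b) and condition on the $g_l$.
By~(a), the symmetrized supremum is a maximum of $|\sum_{l\in T}\xi_l\ip{g_l}w^2|$ over at most $(ep/q)^{2q}$ sets $T$.
For each of them,
\[
\E_\xi\exp\Bigl(2\lambda\Bigl|\sum_{l\in T}\xi_l\ip{g_l}w^2\Bigr|\Bigr)\le2\prod_{l=1}^p\cosh\bigl(2\lambda\ip{g_l}w^2\bigr).
\]
For $0<\lambda\le1/8$, each factor has expectation
\[
\tfrac12\bigl((1-4\lambda)^{-1/2}+(1+4\lambda)^{-1/2}\bigr)\le(1-16\lambda^2)^{-1/2}\le e^{16\lambda^2}.
\]
Hence $\E e^{\lambda Z_w}\le2(ep/q)^{2q}e^{16\lambda^2p}$.
By Markov's inequality with $\lambda=\eps/128$ and a union bound over $\mathcal U$, the WDC fails with probability at most
\[
2\,(3ep/q)^{2q}\,e^{-\eps^2p/1024}.
\]
This is at most $e^{-q}$ when $p/q\ge C_2\,\eps^{-2}\log(1/\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $L=\log(n_1\cdots n_d)$.
Then $\omega^2\ge18\sigma^2kL/n$, and $d+1\le3L$ because every $n_j$ with $j\ge1$ is at least $2$.
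Given $\Lambda_{j-1,x}=A$, the matrix $\Lambda_{j,x}$ is determined by $\diag(W_jAx>0)$.
By~(a), there are therefore at most $\prod_j(en_j/k)^k\le e^{k(L+d)}$ different matrices $\Lambda_x$.

Each such matrix $\Lambda$ has rank at most $k$, and it has norm at most $1.2$ by~\eqref{eq:isometry}, which uses only the WDC.
So $\norm{\Lambda^T\eta}^2\le2\sigma^2X/n$ for a chi-squared variable $X$ with $k$ degrees of freedom.
Since $\E e^{X/4}=2^{k/2}$,
\[
\mathbb P\bigl[\norm{\Lambda^T\eta}>2\omega\bigr]\le\mathbb P[X>36kL]\le2^{k/2}e^{-9kL}.
\]
A union bound gives a failure probability of at most $e^{k(d+1-8L)}\le e^{-5kL}\le e^{-2k\log n}$.
\end{proof}

\end{document}
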